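\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\cone}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}

\begin{document}

\title{Almost 1-1 extensions of Furstenberg-Weiss type for all countable groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any countably infinite group and let $(Z,G)$ be a minimal system with a free orbit. We prove that every extension of $(Z,G)$ is Borel isomorphic over $Z$, outside sets that are null for all invariant measures, to a minimal almost 1-1 extension of $(Z,G)$. The isomorphism induces an affine homeomorphism between the spaces of invariant measures. The free orbit is necessary as soon as $(Z,G)$ has an invariant measure. For symbolic extensions of odometers, the new system can be chosen to be a Toeplitz subshift. As an application, every metrizable Choquet simplex is realized by a free Toeplitz subshift of the free group $\FF_2$. In contrast, we give a free ergodic action of $\FF_2$ with no uniquely ergodic model.
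\end{abstract}

\maketitle

\section{Introduction}

Furstenberg and Weiss \cite{FW89} discovered that almost 1-1 extensions of a minimal system $(Z,G)$ can be as complicated, measure-theoretically, as arbitrary extensions. Given an extension $(Y,G)$, they embed a full measure part of it into a minimal almost 1-1 extension $(X,G)$. The system $(X,G)$ may have more invariant measures than $(Y,G)$, and the same is true of the minimal models of \cite{W12,Z20,HZ26}. The additional measures have been excluded in two situations. Downarowicz and Lacroix \cite{DL98} treat $G=\ZZ$ when $Z$ is non-periodic and either symbolic or strictly ergodic. Cortez and G\'omez \cite{CG24} treat residually finite groups when $Z$ is an equicontinuous Cantor system with a free orbit and $Y$ is minimal; their bijection between invariant measures is a homeomorphism when $Y$ is a Cantor set. For free zero-dimensional actions of amenable groups, Frej and Huczek \cite{FH} obtain minimal models with the same invariant measures, without reference to a base.

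In this article we remove all these restrictions except the free orbit. We write $\M(X,G)$ for the space of invariant Borel probability measures of $(X,G)$, and we call a Borel set \emph{full} if it has measure one for all of them.

\begin{theo}\label{main}
Let $G$ be a countably infinite group, let $(Z,G)$ be a minimal system with a free orbit, and let $\pi:Y\to Z$ be a factor map from an arbitrary system $(Y,G)$. Then there are a minimal system $(X,G)$, an almost 1-1 factor map $\tau:X\to Z$, a full invariant set $\tilde Z\subseteq Z$ and a one-to-one equivariant Borel map $\psi:\pi^{-1}(\tilde Z)\to X$ such that:
\begin{enumerate}
\item $\tau\circ\psi=\pi$.
\item The image of $\psi$ is full in $X$.
\item The map $\psi^*(\mu)=\mu\circ\psi^{-1}$ is an affine homeomorphism from $\M(Y,G)$ onto $\M(X,G)$.
\item If $Z$ is totally disconnected, then $\psi$ extends to an equivariant Borel map $Y\to X$ satisfying (1). If $Y$ is totally disconnected too, then $X$ is a Cantor set.
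\end{enumerate}
\end{theo}

Theorem \ref{main} contains \cite[Theorem 1]{CG24}. It goes beyond \cite{DL98} even for $G=\ZZ$, since $Z$ need not have the small boundary property. The class of bases cannot be enlarged, apart from those with no invariant measure, for which (1)--(3) are vacuous.

\begin{proposition}\label{optimal}
Let $G$ be a countably infinite group and let $(Z,G)$ be minimal with $\M(Z,G)\neq\emptyset$. Conclusions (1)--(3) of Theorem \ref{main} hold for every extension of $(Z,G)$ if and only if $(Z,G)$ has a free orbit.
\end{proposition}

As in \cite{FW89} and the later works cited above, we paste finite pieces of orbits over towers of small measure and use the Borel--Cantelli lemma. The difficulty is that the seams between the pieces accumulate in $X$ and may carry new invariant measures. If $G$ is amenable, we make all the seams follow one hierarchy of tilings. The pasting is switched on continuously, one tile at a time, so no sets with null boundary are needed. If $G$ is not amenable, we surround each seam with a paradoxical labelling that fades out slowly. A limit configuration that contains a seam then displays a whole paradoxical labelling, and no invariant measure sees it. The proof does not rely on \cite{CG24}. (In the arXiv version of that paper, the proof that $\psi^*$ is onto passes an upper limit through an infinite series, a step we were unable to justify.)

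The construction has a symbolic version.

\begin{theo}\label{symbolic}
In Theorem \ref{main}, suppose that $(Z,G)$ is a subshift or an odometer, and that $Y$ is a closed invariant subset of $Z\times\Sigma^G$, with $\Sigma$ finite and $\pi$ the projection. (This covers every subshift that factors onto $Z$.) Then (1)--(3) hold with a subshift $X$, which is a Toeplitz subshift when $Z$ is an odometer.
\end{theo}

When $Y$ has no invariant measures, this gives the Toeplitz subshifts without invariant measures of \cite[Theorem 2]{CG24}. We do not know whether $X$ can be made symbolic for every subshift $Y$ over an arbitrary base.

Toeplitz subshifts realize all metrizable Choquet simplices for $\ZZ$ \cite{Do91} and for infinite amenable residually finite groups \cite{CP14}. For non-amenable groups, examples with at least $r$ ergodic measures are given in \cite{CCG23}. Theorem \ref{symbolic} gives the complete answer for $\FF_2$.

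\begin{coro}\label{choquet}
Every non-empty metrizable Choquet simplex is affinely homeomorphic to $\M(X,\FF_2)$ for some free Toeplitz $\FF_2$-subshift $X$.
\end{coro}

For $G=\ZZ$, Downarowicz and Lacroix also obtain strictly ergodic Toeplitz models for ergodic extensions of odometers. One may therefore hope to sharpen Theorem \ref{main} so that, over a uniquely ergodic base, only one chosen ergodic measure of $Y$ is kept. This is impossible in general.

\begin{proposition}\label{jk}
There is an ergodic probability preserving action of $\FF_2$ that factors onto a free odometer and has no uniquely ergodic model.
\end{proposition}

In particular the Jewett--Krieger theorem, which holds for amenable groups \cite{W24}, fails for $\FF_2$.

Section \ref{background} fixes the notation. Section \ref{tools} provides towers, tilings and labellings. Theorem \ref{main} and Proposition \ref{optimal} are proved in Section \ref{proof-main}, Theorem \ref{symbolic} in Section \ref{proof-symbolic}, and the two results on $\FF_2$ in Section \ref{free-group}.

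\section{Definitions and background.}\label{background}

A \emph{system} is an action of $G$ by homeomorphisms on a non-empty compact metric space. All metrics are denoted by $d$, and invariant measures are probability measures. A point is \emph{free} if its stabilizer is trivial. A factor map $\tau:X\to Z$ is \emph{almost 1-1} if the points with a single preimage are dense in $Z$. We fix finite symmetric sets $1\in K_1\subseteq K_2\subseteq\cdots$ with union $G$.

\begin{lemma}\label{criterion}
Let $(Z,G)$ be minimal and let $\tau:X\to Z$ be a factor map. Suppose that every non-empty open subset of $X$ contains $\tau^{-1}(V)$ for some non-empty open set $V\subseteq Z$. Then $(X,G)$ is minimal and $\tau$ is almost 1-1.
\end{lemma}

\begin{proof}
Every orbit of $X$ meets every such set $\tau^{-1}(V)$, so it is dense. For $\varepsilon>0$, the set of $z$ whose fiber has diameter less than $\varepsilon$ is open. It is dense, because the preimage of a non-empty open set contains a non-empty open set of diameter less than $\varepsilon$. Baire's theorem finishes the proof.
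\end{proof}

\subsection{Subshifts and odometers.}
For a compact metric space $\Sigma$, the group acts on $\Sigma^G$ by $(gw)(h)=w(hg)$. A \emph{subshift} is a closed invariant subset of $\Sigma^G$ with $\Sigma$ finite. It is \emph{Toeplitz} if it is the orbit closure of a point $w$ such that, for each $h$, the map $g\mapsto w(hg)$ is constant on some finite index subgroup. An \emph{odometer} is a minimal equicontinuous Cantor system. Equivalently, it is an inverse limit of coset spaces $G/\Gamma_n$ with strictly decreasing finite index subgroups $\Gamma_n$ (see \cite[Section 2]{CG24}). Factor maps between minimal equicontinuous systems are open \cite{Au88}.

\subsection{Minimal systems with a free orbit.}
From now on $\pi:Y\to Z$ is as in Theorem \ref{main}. All orbits of $Z$ are infinite and $Z$ has no isolated points. Hence orbits are meager and invariant measures have no atoms. The set $Z_f$ of free points is a dense $G_\delta$.

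A \emph{generic set} is an invariant comeager Borel subset of $Z_f$. Every comeager set contains a generic set, and countable intersections of generic sets are generic. By the Baire property, a Borel map from a generic set to a countable set becomes locally constant when restricted to a suitable smaller generic set.

Fix $z_\infty\in Z$ and pairwise disjoint non-empty open sets $S_1,S_2,\ldots\subseteq Z\setminus\{z_\infty\}$ such that each neighborhood of $z_\infty$ contains all but finitely many of them. If $Z$ is totally disconnected, we take them clopen and with union $Z\setminus\{z_\infty\}$. Small neighborhoods of $z_\infty$ have arbitrarily many disjoint translates, so
\begin{equation}\label{tail}
\lim_{k\to\infty}\ \sup_{\nu\in\M(Z,G)}\ \sum_{n>k}\nu(S_n)=0 .
\end{equation}

\section{Towers, tilings and labellings.}\label{tools}

\begin{lemma}\label{towers}
Let $n\geq1$, $\delta>0$ and $y_1,\ldots,y_r\in Y$. Let $L\subseteq G$ be finite, and let $\omega$ be a Borel map from a generic set $Z_*$ to a countable set. After shrinking $Z_*$, there are non-empty open sets $V_1,\ldots,V_r\subseteq Z$, clopen if $Z$ is totally disconnected, such that:
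\begin{itemize}
\item[(T1)] the sets $hV_i$ $(h\in L,\ i\leq r)$ are pairwise disjoint;
\item[(T2)] $d(hz,h\pi(y_i))<\delta$ for all $z\in V_i$ and $h\in L$;
\item[(T3)] the sets $hV_i$ have translates that are pairwise disjoint and contained in $S_n$;
\item[(T4)] $\omega$ is constant on each set $hV_i\cap Z_*$, $h\in L$.
\end{itemize}
\end{lemma}

\begin{proof}
Shrink $Z_*$ so that $\omega$ is locally constant. Choose $z_1,\ldots,z_r\in Z_*$ in distinct orbits, with $z_i$ close enough to $\pi(y_i)$ to satisfy (T2). The points $hz_i$ are distinct, and each orbit has infinitely many points in $S_n$. So sufficiently small neighborhoods $V_i$ of the $z_i$ work.
\end{proof}

\subsection{Tilings.}
Suppose that $G$ is amenable. A set $A\subseteq Z_f$ has \emph{density at most} $\varepsilon$ if $m\{g:gz\in A\}\leq\varepsilon$ for every $z\in Z_f$ and every left invariant mean $m$ on $G$. This notion is subadditive and invariant under translations.

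Let $E$ be an equivalence relation on $Z_f$ with $[z]_E\subseteq Dz$ for all $z$, where $D$ is finite and symmetric. We will use that
\begin{equation}\label{transport}
|A\cap[z]_E|\leq\varepsilon\,|[z]_E|\ \text{ for all } z\quad\Longrightarrow\quad A\text{ has density at most }\varepsilon.
\end{equation}
To see this, write $1_A(z)=\sum_{h\in D}1_A(z)1_E(z,hz)/|[z]_E|$ and replace $z$ by $h^{-1}z$ in the term indexed by $h$. The means do not change, and the sum becomes $|A\cap[z]_E|/|[z]_E|$.

The next statement is a weak form of the tilings of \cite{OW87,DHZ19}, in a Borel setting as in \cite{CJ18}. We include a short proof.

\begin{proposition}\label{tilings}
There are Borel equivalence relations $E_0\subseteq E_1\subseteq\cdots$ on $Z_f$, with $E_0$ the equality, and finite symmetric sets $D_n\ni1$, such that the classes satisfy $[z]_n\subseteq D_nz$ and, for $n\geq1$, the set
$$\{z\in Z_f:\ K_nz\not\subseteq[z]_n\ \text{ or }\ |[z]_n|<2^n|D_{n-1}|\}$$
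has density at most $2^{-n}$.
\end{proposition}

\begin{proof}
Let $K\ni1$ be finite and symmetric, and let $\varepsilon>0$. Choose a non-empty finite set $W$ with $|\{h\in W:Kh\not\subseteq W\}|\leq\varepsilon^2|W|$. Partition $Z_f$ into Borel sets $B_1,B_2,\ldots$ such that, for each $j$, the sets $hB_j$ $(h\in W)$ are pairwise disjoint.

At step $j$, for each $z\in B_j$, consider the part of $Wz$ not covered by tiles of earlier steps. If it has at least $\varepsilon|W|$ points, declare it a tile with center $z$. Let $R$ be the set of points that are never covered. Let $E'$ be the Borel relation whose classes are the tiles and the singletons of $R$. Its classes satisfy $[z]_{E'}\subseteq WW^{-1}z$.

We have $|R\cap Wz|<\varepsilon|W|$ for all $z$, so $R$ has density at most $\varepsilon$. Let $\partial$ consist of the points $hz$ that lie in the tile with center $z$ and satisfy $Kh\not\subseteq W$. By \eqref{transport}, $\partial$ has density at most $\varepsilon$. Suppose that $w$ and $kw$, with $k\in K$, lie in different tiles, and that the tile of $w$, with center $z$, was created no later than the other one. Then $kw\notin Wz$, so $w\in\partial$. Hence $\{w:Kw\not\subseteq[w]_{E'}\}$ is contained in $K(R\cup\partial)$ and has density at most $2\varepsilon|K|$.

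Now suppose that $E_{n-1}$ is defined. Let $c(z)$ be the least point of $[z]_{n-1}$ in a fixed Borel linear order on $Z$. Take a finite set $K'\supseteq K_n$ with $|K'|\geq2^n|D_{n-1}|$, and construct $E'$ with $K\supseteq D_{n-1}K'$ and $2\varepsilon|K|=2^{-n}$. Put $z\,E_n\,z'$ if $c(z)\,E'\,c(z')$. If $Kz\subseteq[z]_{E'}$, then $c(kz)\in[z]_{E'}$ for all $k\in K'$, and so $K'z\subseteq[z]_n$. Finally, take $D_n=D_{n-1}WW^{-1}D_{n-1}$.
\end{proof}

\subsection{Labellings.}
Suppose that $G$ is not amenable. For a Borel map $\xi$ from a generic set to a finite set $\Lambda$, let $Q(\xi)\subseteq Z\times\Lambda^G$ be the closure of the set of points $(z,(\xi(hz))_{h\in G})$, where $z$ ranges over the domain of $\xi$.

\begin{proposition}\label{labels}
\begin{enumerate}
\item There is a map $\xi$ such that $Q(\xi)$ has no invariant measure.
\item If $Z$ is totally disconnected and $S\subseteq Z$ is a non-empty clopen set, then $\xi$ can be chosen with values in $\{0,1\}$ and equal to $0$ outside $S$.
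\end{enumerate}
\end{proposition}

We use the following theorem of Marks and Unger \cite[Theorem 1.3]{MU16}. \emph{Consider a locally finite bipartite Borel graph on a Polish space. Suppose that, for some $\varepsilon>0$, every finite set $F$ contained in one side has at least $(1+\varepsilon)|F|$ neighbors. Then the graph has a Borel perfect matching on a comeager Borel union of connected components.}

\begin{proof}[Proof of Proposition \ref{labels}]
In case (1) put $S=Z$. Finitely many translates of $S$ cover $Z$, and F\o lner's condition fails. So there is a finite symmetric set $H\ni1$ such that $|HA\cap S|\geq6|A|$ for every finite $A\subseteq Z_f$.

\medskip
\emph{Step 1: columns.} In case (1), put $M=1$ and $B=Z$, and let the column of $z$ be $\{z\}$. In case (2), choose $M$ with $2^M\geq2M|H|$. A \emph{tower} is a finite family of pairwise disjoint translates of a non-empty clopen set. We claim that $S$ can be partitioned into finitely many towers with heights in $[M,2M)$.

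Start with one tower of height $M$ inside $S$, and let $B_0$ be one of its levels. By minimality, the rest of $S$ splits into finitely many clopen sets $R_l$ with $g_lR_l\subseteq B_0$ for some $g_l\in G$. Partition $B_0$ according to the sets $g_lR_l$, and split the tower accordingly. To the tower over an atom $B'$, add the levels $g_l^{-1}B'$ for which $B'\subseteq g_lR_l$. These towers partition $S$ and have height at least $M$. Cutting them into shorter towers proves the claim.

Write the towers as $\{hB_i:h\in T_i\}$ with $1\in T_i$. Let $B=\bigcup_iB_i$, and call $T_iz$ the column of $z\in B_i$.

\medskip
\emph{Step 2: a two-to-one map.} Call $z,z'\in B\cap Z_f$ adjacent if the column of $z'$ meets $H$ times the column of $z$. A finite set $A$ is adjacent to at least $6M|A|/2M=3|A|$ points. Apply the theorem of Marks and Unger to the bipartite graph that adjacency defines between $(B\cap Z_f)\times\{0,1\}$ and $B\cap Z_f$. We obtain a generic set $Z_*$ and an exactly two-to-one Borel map $P$ from $B\cap Z_*$ onto itself, with $P(z)$ adjacent to $z$.

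\medskip
\emph{Step 3: coding.} In case (1), let $\xi(z)\in H$ be defined by $P(z)=\xi(z)z$. In case (2), for $z\in B_i\cap Z_*$, the point $P(z)$ is determined by a pair $(h,l)\in H\times T_i$ such that $hlz$ lies in its column. There are at most $2^M$ such pairs. Let $\xi$ record the first suitable pair, in binary, on $M$ fixed levels of the column of $z$, and let $\xi=0$ elsewhere.

In both cases $P(z)=g(z)z$, where $g(z)$ is determined by the index $i$ of the base containing $z$ and by finitely many values $\xi(hz)$. So the clopen set $\hat B=Q(\xi)\cap(B\times\Lambda^G)$ has a finite clopen partition into sets $\hat B_g$ corresponding to the values of $g(z)$. Since $P$ is two-to-one, the identity $\sum_g1_{g\hat B_g}=2\cdot1_{\hat B}$ holds on a dense subset of $Q(\xi)$, hence everywhere. An invariant measure would satisfy $\mu(\hat B)=2\mu(\hat B)$. This is impossible, because finitely many translates of $\hat B$ cover $Q(\xi)$.
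\end{proof}

\section{Proof of Theorem \ref{main}.}\label{proof-main}

\subsection{Construction of the Borel map.}\label{scheme}
We regard $Y$ as a closed invariant subset of $Z\times\Sigma^G$, where $\Sigma$ is a compact metric space and $\pi$ is the projection. This is always possible with $\Sigma=Y$, through $y\mapsto(\pi(y),(hy)_{h})$. The letters of $y$ are written $y(h)\in\Sigma$, and $Z\times\Sigma^G$ carries the maximum metric.

Let $\A\supseteq\Sigma$ be a compact metric space, to be specified later. Let $\Omega$ be the system formed by all $x=(z,(x_k)_{k\geq0})$ with $z\in Z$ and $x_k\in\A^G$, and put $\tau(x)=z$. We will construct continuous maps
$$f_{k,n}:Z\times\Sigma\to\A\quad(k,n\geq0),\qquad\text{with } f_{k,n}(z,\alpha)=\alpha\ \text{ for } k\geq n.$$
They define continuous equivariant maps $\Psi_n:Z\times\Sigma^G\to\Omega$ by
$$\tau(\Psi_n(z,w))=z,\qquad\Psi_n(z,w)_k(h)=f_{k,n}(hz,w(h)).$$

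Step $n\geq1$ of the construction always begins in the same way. Choose $0<\delta_n\leq1/n$ such that $\Psi_{n-1}$ sends points at distance at most $2\delta_n$ to points at distance at most $1/n$. Choose a $\delta_n$-dense set $\{y_1,\ldots,y_r\}\subseteq Y$. Apply Lemma \ref{towers} with $\delta=\delta_n$, and with a set $L\supseteq K_n$ and a map $\omega$ specified later. Put
$$U_n=\bigcup_{i\leq r}\bigcup_{h\in L}hV_i .$$
Choose continuous functions $c_i:Z\to[0,1]$ with compact support in $V_i$ and equal to $1$ on a non-empty open set $V_i'$. If $Z$ is totally disconnected, take $V_i'=V_i$ and $c_i=1_{V_i}$. The dependence of $y_i,V_i,V_i',c_i$ on $n$ is left implicit. The generic set $Z_*$ shrinks at each step, and we keep the same name for the final intersection.

We require the following for every $n\geq1$.
\begin{itemize}
\item[(P1)] $f_{k,n}(z,\cdot)=f_{k,n-1}(z,\cdot)$ for all $z\notin U_n$ and all $k$.
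\item[(P2)] $f_{k,m}(hz,\alpha)=f_{k,n-1}(hz,y_i(h))$ for all $z\in V_i'$, $h\in K_n$, $\alpha\in\Sigma$ and $k<n\leq m$.
\end{itemize}
Define
$$X=\bigcap_{N}\overline{\bigcup_{n\geq N}\Psi_n(Y)},$$
and let $\tilde Z$ be the set of $z\notin Gz_\infty$ such that each point $hz$ lies in only finitely many $U_n$.

\begin{proposition}\label{borel-map}
Assume (P1) and (P2). Then $(X,G)$ is minimal, $\tau:X\to Z$ is an almost 1-1 factor map, and $\tilde Z$ is a full invariant set. The limit $\psi=\lim_n\Psi_n$ exists on $\pi^{-1}(\tilde Z)$ and is a one-to-one equivariant Borel map into $X$ with $\tau\circ\psi=\pi$. The map $\psi^*:\M(Y,G)\to\M(X,G)$ is continuous.
\end{proposition}

\begin{proof}
The set $X$ is closed and invariant, and $\tau(X)=Z$ by compactness. There are numbers $\eta_n\to0$ such that two points of $\Omega$ over the same $z$ are $\eta_n$-close whenever their letters agree for $k<n$ and $h\in K_n$.

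Let $x\in X$ and $\varepsilon>0$. Choose $n$ and $y\in Y$ with $\eta_n+1/n<\varepsilon$ and $d(x,\Psi_{n-1}(y))<\varepsilon$. Choose $i$ with $d(y,y_i)\leq\delta_n$. Suppose that $y'\in Y$, $z'=\pi(y')\in V_i'$ and $m\geq n$. By (P2), $\Psi_m(y')$ is $\eta_n$-close to $\Psi_{n-1}(z',y_i(\cdot))$. By (T2) and the choice of $\delta_n$, this point is $1/n$-close to $\Psi_{n-1}(y)$. Since $V_i'$ is open, every point of $X$ over $V_i'$ is therefore within $2\varepsilon$ of $x$. So Lemma \ref{criterion} applies.

By (T3), $\nu(U_n)\leq\nu(S_n)$ for every $\nu\in\M(Z,G)$. The Borel--Cantelli lemma shows that $\tilde Z$ is full. If $\pi(y)\in\tilde Z$, then (P1) shows that each letter of $\Psi_n(y)$ is eventually constant in $n$, and that
\begin{equation}\label{recover}
\psi(y)_k(h)=y(h)\quad\text{for all $k$ large enough, depending on $h$ and $\pi(y)$.}
\end{equation}
Thus $\psi$ is well defined, Borel, equivariant and one-to-one.

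Finally, let $\varphi\in C(\Omega)$ depend only on $z$ and on the letters at the sites of a finite set $F\subseteq G$. Such functions are dense in $C(\Omega)$. For $\mu\in\M(Y,G)$ with projection $\nu$, (P1) gives
$$\Big|\int\varphi\circ\psi\,d\mu-\int\varphi\circ\Psi_n\,d\mu\Big|\leq2\|\varphi\|_\infty|F|\sum_{m>n}\nu(S_m).$$
By \eqref{tail}, $\mu\mapsto\int\varphi\circ\psi\,d\mu$ is a uniform limit of continuous functions.
\end{proof}

The image of $\psi$ is a Borel set, and $\psi^{-1}$ is Borel on it \cite[Section 15]{Ke95}. In the next two subsections we construct maps $f_{k,n}$ that satisfy (P1), (P2) and the following two properties.
\begin{itemize}
\item[(P3)] The image of $\psi$ is full in $X$.
\item[(P4)] Suppose that $Z$ is totally disconnected. Then $\A$ is totally disconnected if $\Sigma$ is, and finite if $\Sigma$ is. Every sequence $(f_{k,n}(z,\alpha))_n$ is eventually constant. Moreover $f_{k-1,n}(z,\cdot)=f_{k,n}(z,\cdot)$ for $z\notin U_k$.
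\end{itemize}
Both constructions use the cone $\widehat\Sigma$, obtained from $\Sigma\times[0,1]$ by collapsing $\Sigma\times\{1\}$ to a point. The class of $(\alpha,s)$ is written $\cone{\alpha,s}$, and $s$ is its \emph{height}.

\subsection{Amenable groups.}
Let $\A=\widehat\Sigma$, where $\alpha\in\Sigma$ is identified with $\cone{\alpha,0}$. For $\alpha,\beta\in\Sigma$, define a path $\gamma(\alpha,\beta,\cdot):\mathbb R\to\widehat\Sigma$ by
$$\gamma(\alpha,\beta,u)=\begin{cases}\cone{\alpha,\max(0,2u)}&\text{if }u\leq1/2,\\ \cone{\beta,\max(0,2-2u)}&\text{if }u\geq1/2.\end{cases}$$
It equals $\alpha$ for $u\leq0$ and $\beta$ for $u\geq1$.

Let $E_n$ and $D_n$ be given by Proposition \ref{tilings}. For $z\in Z_f$ and $n\geq1$, let $T_n(z)=\{h:hz\in[z]_n\}$. Let $p_n(z)$ be the number of $E_{n-1}$-classes in $[z]_n$. Order these classes by their least points, and let $q_n(z)\in\{0,\ldots,p_n(z)-1\}$ be the position of $[z]_{n-1}$.

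At step $n$ we define a Borel map $\sigma_n:Z_*\to Y$ with countable range, and a continuous function $\chi_n:Z\to[0,1]$. Apply Lemma \ref{towers} with $L=D_nK_n$ and
$$\omega=\big((T_j,p_j,q_j)_{j\leq n},(\sigma_j)_{j<n}\big).$$
By (T4) there are sets $T^i$, with $K_n\subseteq T^i\subseteq L$, such that $T^iz=\bigcup_{k\in K_n}[kz]_n$ for all $z\in V_i\cap Z_*$. Put
$$\sigma_n(hz)=hy_i,\qquad\chi_n(hz)=c_i(z)\qquad(z\in V_i,\ h\in T^i),$$
and let $\chi_n=0$ elsewhere. On each remaining $E_n$-class, with least point $z$, put $\sigma_n(hz)=hy$. Here $y$ is the first point of a fixed dense sequence in $Y$ such that $d(h\pi(y),hz)<1/n$ for all $h\in D_n$. On $Z_*$, the function $\chi_n$ is constant on $E_n$-classes, and
\begin{equation}\label{targets}
\sigma_n(hz)=h\sigma_n(z)\ \text{ for }h\in T_n(z),\qquad d(\pi(\sigma_n(z)),z)<1/n .
\end{equation}

For $z\in Z_*$, define a continuous map $\phi_n^z:\widehat\Sigma\to\widehat\Sigma$ by
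\begin{equation}\label{sweep}
\phi_n^z\cone{\alpha,s}=\gamma\Big(\alpha,\ \sigma_n(z)(1),\ p_n(z)\max(s,\chi_n(z))-q_n(z)\Big).
\end{equation}
It is well defined, since for $s=1$ its value is $\sigma_n(z)(1)$. As $\max(s,\chi_n)$ increases from $0$ to $1$, the $E_{n-1}$-classes in $[z]_n$ are converted to the letters of $\sigma_n$, one class at a time. For $k<n$ and $z\in Z_*$, put
$$f_{k,n}(z,\alpha)=\phi_{k+1}^z\circ\cdots\circ\phi_n^z(\alpha).$$

\begin{lemma}
The maps $f_{k,n}$ extend continuously to $Z\times\Sigma$ and satisfy (P1), (P2) and (P4).
\end{lemma}

\begin{proof}
If $\chi_n(z)=0$, then $\phi_n^z$ fixes $\Sigma$ pointwise. So outside the support of $\chi_n$ we have $f_{k,n}=f_{k,n-1}$, which extends by induction. The support of $\chi_n$ is covered by the open sets $hV_i$ with $h\in T^i$. On each of them, $p_j$, $q_j$ and $\sigma_j$ are constant on $Z_*$ for all $j\leq n$, and the $\chi_j$ are continuous. So \eqref{sweep} gives a continuous extension there. These extensions agree on overlaps because $Z_*$ is dense, and (P1) follows.

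If $z\in V_i'\cap Z_*$ and $h\in K_n$, then $\chi_n(hz)=1$, so $\phi_n^{hz}$ is constant with value $y_i(h)$. This gives (P2), by density.

If $Z$ is totally disconnected, each $\chi_j$ takes only the values $0$ and $1$. Then $f_{k,n}(z,\alpha)=\sigma_j(z)(1)$ for the least $j\in(k,n]$ with $\chi_j(z)=1$, and $f_{k,n}(z,\alpha)=\alpha$ if there is no such $j$. So we can replace $\A$ by $\Sigma$, and (P4) holds.
\end{proof}

\begin{proposition}
Property (P3) holds.
\end{proposition}

\begin{proof}
For $k\geq1$, let $X_k$ be the closed set of those $x\in X$ for which, writing $z=\tau(x)$, there is $y\in Y$ with
$$d(\pi(y),z)\leq1/k\qquad\text{and}\qquad x_j(h)=f_{j,k}(hz,y(h))\ \text{ for all }j\leq k,\ h\in K_k .$$
Fix $\mu\in\M(X,G)$. We first show that $\mu(X_k)\geq1-2^{1-k}$.

Take $z_*\in Z_*$ and $y_*\in\pi^{-1}(z_*)$, and let $x^*\in X$ be an accumulation point of $(\Psi_n(y_*))_n$. Identifying $g$ with $gz_*$, we regard each $E_k$ as an equivalence relation on $G$. Say that an $E_k$-class \emph{carries} $(y,s)\in Y\times[0,1]$ if
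$$x^*_k(g)=\cone{y(g),s}\quad\text{and}\quad d(g\pi(y),gz_*)\leq1/k\qquad\text{for all $g$ in the class.}$$
Call it \emph{pure} if it carries a pair with $s=0$.

\medskip
\emph{Claim.} For $k\geq1$, every $E_k$-class carries some pair, and every $E_{k+1}$-class contains at most one $E_k$-class that is not pure.

\medskip
These conditions are closed, so it is enough to check them with $\Psi_n(y_*)$ in place of $x^*$. For $k\geq n$, every class carries $(y_*,0)$. Suppose that $k<n$ and that an $E_{k+1}$-class carries $(y,s)$. By \eqref{targets}, there is $y'\in Y$ with $\sigma_{k+1}(gz_*)=gy'$ on this class. By \eqref{sweep}, each of its $E_k$-classes carries a pair with first coordinate $y$ or $y'$. The last argument of $\gamma$ in \eqref{sweep} lies in $(0,1)$ for at most one value of $q_{k+1}$, and the remaining $E_k$-classes are pure. The claim follows by descending induction.

\medskip
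By continuity, $x^*_{k-1}(g)=\phi_k^{gz_*}(x^*_k(g))$ for all $k\geq1$ and $g\in G$. Hence, if the $E_k$-class of $g$ carries $(y,0)$ and contains $K_kg$, then $gx^*\in X_k$, as witnessed by $gy$. Let $m$ be a left invariant mean on $G$. By Proposition \ref{tilings}:
\begin{itemize}
\item the elements $g$ whose $E_k$-class does not contain $K_kg$ have mean at most $2^{-k}$;
\item the $E_{k+1}$-classes of size less than $2^{k+1}|D_k|$ have total mean at most $2^{-k-1}$;
\item inside the other $E_{k+1}$-classes, the non-pure $E_k$-classes have total mean at most $2^{-k-1}$, by the claim and \eqref{transport}.
\end{itemize}
So $m\{g:gx^*\in X_k\}\geq1-2^{1-k}$. The orbit of $x^*$ is dense, so $\varphi\mapsto(\varphi(gx^*))_g$ embeds $C(X)$ in $\ell^\infty(G)$. By the Hahn--Banach theorem and amenability, $\mu$ extends to a left invariant mean $m$. Since $X_k$ is closed, we obtain $\mu(X_k)\geq1-2^{1-k}$.

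Therefore $\mu$-almost every $x$ satisfies $z=\tau(x)\in\tilde Z$ and belongs to $X_k$ for all large $k$. For such an $x$, let $y$ be an accumulation point of the corresponding witnesses. Then $\pi(y)=z$. For fixed $j$ and $h$, the continuous map $f_{j,k}(hz,\cdot)$ does not depend on $k$ once $k$ is large. So $x_j(h)=\lim_kf_{j,k}(hz,y(h))$, that is, $x=\psi(y)$.
\end{proof}

\subsection{Non-amenable groups.}
We distinguish two cases, which differ only in how the labels are written.

\emph{Case I: $Z$ is not totally disconnected.} Let $\xi:Z_*\to\Lambda$ be given by Proposition \ref{labels}(1), and put $\omega=\xi$.

\emph{Case II: $Z$ is totally disconnected.} Let $\xi_l$ be given by Proposition \ref{labels}(2) for $S=S_l$. Take a generic set $Z_*$ that avoids $z_\infty$ and lies in the domains of all the $\xi_l$. On $S_l$ put $\xi=\xi_l$ and $\theta=1/l$. Put $\omega=(\xi,\theta)$.

At step $n$ we apply Lemma \ref{towers} with this $\omega$ and with $L=K_n^{2n+1}$. By (T4), $\omega$ extends from $O\cap Z_*$ to a locally constant map on the open set $O=\bigcup_nU_n$. Let $b_n=\frac1{2n}\sum_{j=1}^{2n}1_{K_n^j}$, a function on $G$. Put
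$$u_n(hz)=c_i(z)\,b_n(h),\qquad\sigma_n(hz)=hy_i\qquad(z\in V_i,\ h\in L),$$
and let $u_n=0$ outside $U_n$. The function $u_n$ is continuous, has compact support in $U_n$, and satisfies
\begin{equation}\label{slow}
|2u_n(hz)-2u_n(z)|\leq1/n\qquad(z\in Z,\ h\in K_n).
\end{equation}
If $u_n(z)>0$, then $d(\pi(\sigma_n(z)),z)<1/n$, and $\sigma_n(hz)=h\sigma_n(z)$ for $h\in K_n$. Define
\begin{equation}\label{halo}
\phi_n^z\cone{\alpha,t}=\begin{cases}\cone{\alpha,\ \max(t,2u_n(z))}&\text{if }u_n(z)\leq1/2,\\ \cone{\sigma_n(z)(1),\ 2-2u_n(z)}&\text{if }u_n(z)\geq1/2.\end{cases}
\end{equation}
This is continuous on $Z\times\widehat\Sigma$. Put
$$a_{k,n}(z,\alpha)=\phi_{k+1}^z\circ\cdots\circ\phi_n^z\cone{\alpha,0},$$
where the composition is the identity for $k\geq n$. The height $t_{k,n}(z)$ of $a_{k,n}(z,\alpha)$ does not depend on $\alpha$, and it vanishes outside a compact subset of $O$.

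We now attach the labels. In Case I, let $\A=\widehat\Sigma\times[0,1]^\Lambda$, and identify $\alpha\in\Sigma$ with $(\cone{\alpha,0},0)$. Writing $e_\lambda$ for the coordinate vectors, put
$$\rho(z,\cone{\alpha,t})=\big(\cone{\alpha,t},\ t\,e_{\xi(z)}\big)\qquad(z\in O).$$
In Case II, let $\A=(\Sigma\sqcup\{*\})\times\{0,1,\square\}$, and identify $\alpha\in\Sigma$ with $(\alpha,\square)$. For $z\in O$ put $\rho(z,\cone{\alpha,t})=(\alpha',\lambda)$, where
$$\alpha'=\begin{cases}\alpha&\text{if }t\leq1/2,\\ *&\text{if }t>1/2,\end{cases}\qquad\quad\lambda=\begin{cases}\square&\text{if }t\leq\theta(z),\\ \xi(z)&\text{if }t>\theta(z).\end{cases}$$
In both cases $\rho(z,\cone{\alpha,0})=\alpha$, and we use this formula also for $z\notin O$. The second component of a letter of $\A$ is its \emph{label}. Finally, put
$$f_{k,n}(z,\alpha)=\rho(z,a_{k,n}(z,\alpha)).$$

\begin{lemma}\label{levels}
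The maps $f_{k,n}$ are continuous and satisfy (P1), (P2) and (P4). Moreover, let $x\in X$, $z=\tau(x)$ and $k\geq1$. Then $x_{k-1}(h)$ is determined by $hz$ and $x_k(h)$, and it equals $x_k(h)$ if $hz\notin U_k$.
\end{lemma}

\begin{proof}
Continuity is clear in Case I. In Case II it holds because the functions $u_j$ are locally constant. The map $\phi_n^z$ is the identity for $z\notin U_n$. For $z\in V_i'$ and $h\in K_n$, the map $\phi_n^{hz}$ is constant with value $\cone{y_i(h),0}$. This gives (P1), (P2) and the last part of (P4).

If $u_j(z)\geq1/2$ for some $j>k$, then $a_{k,n}(z,\alpha)$ is constant for $n\geq j$. Otherwise $a_{k,n}(z,\alpha)=\cone{\alpha,\max_{k<j\leq n}2u_j(z)}$, whose height is non-decreasing in $n$. In Case II, $\rho$ only compares the height with two thresholds, so (P4) follows.

There is a continuous map $R_k:U_k\times\A\to\A$ such that $\rho(w,\phi_k^w(a))=R_k(w,\rho(w,a))$. In Case I this is clear, since $a$ is a component of $\rho(w,a)$. In Case II, the left side does not depend on $a$ when $u_k(w)\geq1/2$. When $u_k(w)\leq1/2$, it is obtained from $\rho(w,a)$ by changing the first component to $*$ if $2u_k(w)>1/2$, and the label to $\xi(w)$ if $2u_k(w)>\theta(w)$.

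The relation $x_{k-1}(h)=R_k(hz,x_k(h))$, for $hz\in U_k$, holds on $\Psi_n(Y)$ for $n\geq k$. It passes to $X$ because $U_k$ is open. If $hz\notin U_k$, then $u_k$ vanishes near $hz$, and the relation $x_{k-1}(h)=x_k(h)$ passes to $X$ in the same way.
\end{proof}

\begin{lemma}\label{seams}
Let $1\leq k\leq n$, $y\in Y$ and $z=\pi(y)$.
\begin{enumerate}
\item $|t_{k,n}(hz)-t_{k,n}(z)|\leq1/k$ for all $h\in K_k$.
\item If $t_{k,n}(z)<1-1/k$, then there is $y'\in Y$ with $d(\pi(y'),z)\leq1/k$ such that $a_{k,n}(hz,y(h))=\cone{y'(h),t_{k,n}(hz)}$ for all $h\in K_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Keeping $K_k$ and $1/k$ fixed, we prove both statements for $t_{j,n}$ and $a_{j,n}$, by descending induction on $j=n,\ldots,k$. The case $j=n$ is trivial. Assume them for some $j>k$. By \eqref{halo}, $t_{j-1,n}\geq1-|2u_j-1|$.

If $u_j(z)$ and $u_j(hz)$ lie on the same side of $1/2$, then (1) follows from \eqref{slow} and \eqref{halo}. Otherwise \eqref{slow} shows that $t_{j-1,n}(z)$ and $t_{j-1,n}(hz)$ both lie in $[1-1/k,1]$, and again (1) holds.

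If $t_{j-1,n}(z)<1-1/k$, then $|2u_j(z)-1|>1/k$. So all the numbers $u_j(hz)$, $h\in K_k$, lie on the same side of $1/2$. If they lie below, then $t_{j,n}(z)\leq t_{j-1,n}(z)$, and we keep the point $y'$ given by the induction hypothesis. If they lie above, we take $y'=\sigma_j(z)$.
\end{proof}

\begin{proposition}
Property (P3) holds.
\end{proposition}

\begin{proof}
Let $x\in X$ with $z=\tau(x)\in\tilde Z$. By Lemma \ref{levels}, each sequence $(x_k(h))_k$ is eventually constant. Call its limit $x_\infty(h)$. The map $x\mapsto x_\infty$ is Borel and equivariant.

By the definition of $X$, there are $n_k\geq k$ and $y^k\in Y$ such that $z_k=\pi(y^k)$ tends to $z$ and
$$f_{k,n_k}(hz_k,y^k(h))\longrightarrow x_\infty(h)\qquad\text{for every }h\in G.$$
Passing to a subsequence, we may assume that $t_{k,n_k}(z_k)$ tends to some $t$. By Lemma \ref{seams}(1), $t_{k,n_k}(hz_k)\to t$ for every $h$.

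\medskip
\emph{Suppose that $t=0$.} Let $y$ be an accumulation point of the points $y'$ given by Lemma \ref{seams}(2). Then $\pi(y)=z$ and $x_\infty(h)=y(h)$ for all $h$. In Case II we use here that $hz\neq z_\infty$, so that $\theta(hz_k)$ is eventually a positive constant. By \eqref{recover}, the points $x$ and $\psi(y)$ of $X$ have the same letter at $h$ on all sufficiently high levels. Lemma \ref{levels} then gives $x=\psi(y)$.

\medskip
\emph{Suppose that $t>0$.} For each $h$, we have $hz_k\in O$ for large $k$. Recall that $\xi$ is locally constant on $O$, and that $z_k$ can be approximated by points of $Z_*$. We conclude the following.
\begin{itemize}
\item In Case I, the label of $x_\infty(h)$ is a positive multiple of $e_{w(h)}$ for every $h$, where $(z,w)\in Q(\xi)$.
\item In Case II, fix $l>1/t$. Let $w(h)$ be the label of $x_\infty(h)$ if $hz\in S_l$, and let $w(h)=0$ otherwise. Then $(z,w)\in Q(\xi_l)$.
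\end{itemize}
The points $x\in\tau^{-1}(\tilde Z)$ with the first property, or with the second property for a given $l$, form an invariant Borel set. On this set, $x\mapsto(z,w)$ is an equivariant Borel map into a system with no invariant measure. So the set is null for every measure in $\M(X,G)$. There are only countably many such sets, and $\tau^{-1}(\tilde Z)$ is full. This proves (P3).
\end{proof}

\subsection{The affine homeomorphism.}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\Sigma=Y$. Points (1) and (2) follow from Proposition \ref{borel-map} and (P3). Since $\psi$ is an equivariant Borel isomorphism between full sets, $\psi^*$ is an affine bijection. It is continuous and $\M(Y,G)$ is compact, so it is a homeomorphism.

If $Z$ is totally disconnected, then by (P4) the limit $\lim_n\Psi_n$ exists on all of $Y$, and it is the required extension. If $Y$ is totally disconnected too, then so is $X\subseteq\Omega$. An infinite minimal system has no isolated points, so $X$ is a Cantor set.
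\end{proof}

\begin{proof}[Proof of Proposition \ref{optimal}]
One implication is Theorem \ref{main}. Suppose that $Z$ has no free orbit. By Baire's theorem, some $g\neq1$ fixes a non-empty open set $V\subseteq Z$ pointwise. Let $\tau:X\to Z$ be any minimal almost 1-1 extension. The points of $\tau^{-1}(V)$ that are alone in their fibers are fixed by $g$, and they are dense in $\tau^{-1}(V)$. So $g$ fixes $\tau^{-1}(V)$ pointwise. This set has positive measure for every invariant measure, by minimality. Hence no invariant measure on $X$ is essentially free.

On the other hand, $Y=Z\times\{0,1\}^G$ carries an essentially free invariant measure, namely the product of an element of $\M(Z,G)$ with the uniform Bernoulli measure. So no map $\psi$ as in Theorem \ref{main} exists for this $Y$.
\end{proof}

\section{Proof of Theorem \ref{symbolic}.}\label{proof-symbolic}

Run the construction with the given finite alphabet $\Sigma$. By (P4), $\A$ is finite. Since the sets $U_n$ are clopen, (P4) also gives
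\begin{equation}\label{same}
x_n(h)=x_{n-1}(h)\qquad\text{whenever }x\in X\text{ and }h\tau(x)\notin U_n .
\end{equation}
We will store the remaining letters of level $n$ over $S_n$. By (T3), $U_n$ is partitioned into finitely many clopen sets $W$ for which there are $\beta_W\in G$ such that the sets $\beta_WW$ are pairwise disjoint subsets of $S_n$. For $x\in X$ with $\tau(x)\in S_n$, put
$$\kappa(x)=\big(x_0(1),\ \ell(x),\ n\bmod2\big),\qquad\ell(x)=\begin{cases}x_n(\beta_W^{-1})&\text{if }\tau(x)\in\beta_WW\text{ for some }W,\\ x_0(1)&\text{otherwise.}\end{cases}$$
The map $\kappa$ is locally constant on $X\setminus\tau^{-1}(z_\infty)$, and it takes values in the finite set $\Sigma'=\A\times\A\times\{0,1\}$. Let $X^\circ=\tau^{-1}(Z\setminus Gz_\infty)$, which is a dense and full invariant subset of $X$. Let $X'\subseteq X\times(\Sigma')^G$ be the closure of
$$\{(x,(\kappa(hx))_{h}):x\in X^\circ\}.$$
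For every $(x,w)\in X'$, we have
\begin{equation}\label{read}
w(h)=\kappa(hx)\qquad\text{whenever }h\tau(x)\neq z_\infty .
\end{equation}

\begin{lemma}
Conclusions (1)--(3) of Theorem \ref{main} hold with $X'$ in place of $X$.
\end{lemma}

\begin{proof}
By \eqref{read}, the projection $X'\to X$ is one-to-one over $X^\circ$. A non-empty open subset of $X'$ contains the whole fiber of some point of $X^\circ$, and hence the preimage of a neighborhood of that point. In the proof of Proposition \ref{borel-map} we saw that such a neighborhood contains a set $\tau^{-1}(V)$. So Lemma \ref{criterion} applies to $X'\to Z$.

The projection $X'\to X$ is a Borel isomorphism between full sets. It therefore induces a continuous affine bijection from $\M(X',G)$ onto $\M(X,G)$, which is a homeomorphism by compactness. Finally, the image of $\psi$ lies in $X^\circ$, so $\psi$ lifts uniquely to $X'$.
\end{proof}

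\begin{lemma}
The map $(x,w)\mapsto(\tau(x),w)$ is one-to-one on $X'$. If $Z$ is an odometer, then so is the map $(x,w)\mapsto w$.
\end{lemma}

\begin{proof}
Let $z=\tau(x)$. The first component of $w(h)$ is always $x_0(h)$. If $hz$ lies in a piece $W$ of $U_n$, then by \eqref{read} the second component of $w(\beta_Wh)$ is $x_n(h)$. If $hz\notin U_n$, we use \eqref{same}. So $(z,w)$ determines all the levels of $x$.

Now let $Z$ be an odometer, and suppose that the same $w$ occurs over two points $z\neq z'$. The orbit closure $J$ of $(z,z')$ is minimal, equicontinuous and disjoint from the diagonal. It contains a point $(z_\infty,z'')$, and $z''\in S_l$ for some $l$. The first projection $J\to Z$ is open, so $J$ meets $S_j\times S_l$ for all large $j$. Choose such a $j$ with $j\not\equiv l\pmod2$, and choose $g$ with $(gz,gz')\in S_j\times S_l$. By \eqref{read}, the third component of $w(g)$ equals both $j$ and $l$ modulo $2$, a contradiction.
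\end{proof}

\begin{proof}[Proof of Theorem \ref{symbolic}]
By the last lemma, $X'$ embeds in $Z\times(\Sigma')^G$. So it is conjugate to a subshift when $Z$ is a subshift. When $Z$ is an odometer, $X'$ embeds in $(\Sigma')^G$. In that case, let $w\in X'$ be the only point over some $z\in Z$, and let $h\in G$. The letter at $h$ is constant over a small neighborhood of $z$, and this neighborhood contains $\Gamma z$ for some finite index subgroup $\Gamma$. So $g\mapsto w(hg)$ is constant on $\Gamma$. Since $X'$ is minimal, it is a Toeplitz subshift.
\end{proof}

\section{Proofs of Corollary \ref{choquet} and Proposition \ref{jk}.}\label{free-group}

Let $G=\FF_2$ be the finite index subgroup of $\mathrm{SL}_2(\ZZ)$ freely generated by
$$a=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad b=\begin{pmatrix}1&0\\2&1\end{pmatrix}.$$
Let $Z=\mathrm{SL}_2(\ZZ_5)$, where $\ZZ_5$ is the ring of $5$-adic integers, and let $\nu$ be its Haar measure. The closures of the cyclic groups generated by $a$ and $b$ are the upper and lower unipotent subgroups. These two subgroups are conjugate in $Z$ and generate $Z$. Hence the action of $G$ by left translations is a free odometer, and the normal closure $N$ of $b$ in $G$ is dense in $Z$.

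\begin{proof}[Proof of Corollary \ref{choquet}]
By \cite{Do91}, the given simplex is affinely homeomorphic to $\M(S,\ZZ)$ for some $\ZZ$-subshift $S$. Through $G/N\cong\ZZ$, we regard $S$ as a $G$-subshift. Let $Y=Z\times S$. The group $N$ acts trivially on $S$ and is dense in $Z$. So an invariant measure on $Y$ is invariant under all left translations of the first coordinate. It is therefore of the form $\nu\times\mu$ with $\mu\in\M(S,\ZZ)$. Now apply Theorem \ref{symbolic}. The resulting subshift is free because it factors onto $Z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{jk}]
Let $B=\{0,1\}^G$ with the uniform Bernoulli measure. The action on $Z$ has spectral gap, by Selberg's theorem (see \cite[Chapter 4]{Lu94}). The orthogonal complement of $L^2(Z)$ in $L^2(Z\times B)$ is a multiple of the regular representation. Hence there is $C>0$ such that
\begin{equation}\label{gap}
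\mathrm{Var}(f)\leq C\big(\|f-f\circ a\|_2^2+\|f-f\circ b\|_2^2\big)\qquad\text{for all }f\in L^2(Z\times B).
\end{equation}

Give $n\in\NN=\{1,2,\ldots\}$ the mass $2^{-n}$. Let $\mu$ be the product measure on $Z\times B\times\NN$, and put $A_n=Z\times B\times\{n\}$. Choose a measure preserving involution $\iota$ of $B\times\NN$ that, for each $n$, exchanges a subset of $B\times\{n\}$ of measure $4^{-n-1}$ with a subset of $B\times\{n+1\}$, and that fixes all other points. Let $a$ and $b$ act diagonally on $Z\times B$ and trivially on $\NN$, and put $b'=b\circ(\mathrm{id}\times\iota)$. The pair $(a,b')$ defines an action of $\FF_2$ that factors onto $(Z,\nu)$.

This action is ergodic. Indeed, $a$ is mixing on $B$, so an invariant set has the form $\bigcup_nZ_n\times B\times\{n\}$, with each $Z_n$ invariant under $a$. The points fixed by $\iota$ have positive measure in each $B\times\{n\}$, so each $Z_n$ is also invariant under $b$. Thus each $Z_n$ is null or conull, and the exchanged sets force the same alternative for all $n$.

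Suppose that the action has a uniquely ergodic model $(X,\mu)$. The conditional measures $\mu_n=\mu(\,\cdot\mid A_n)$ are invariant under $a$ and $b$, and $b'=b$ outside a set of $\mu_n$-measure $O(2^{-n})$. So every weak limit of $(\mu_n)$ in $X$ is invariant under $a$ and $b'$, which gives $\mu_n\to\mu$. Let $f\in C(X)$. Applying \eqref{gap} on $A_n$ and letting $n\to\infty$, we obtain
$$\mathrm{Var}_\mu(f)\leq C\big(\|f-f\circ a\|_{L^2(\mu)}^2+\|f-f\circ b'\|_{L^2(\mu)}^2\big).$$
By density this holds for all $f\in L^2(\mu)$. For $f=1_{A_n}$, the left side is at least $2^{-n-1}$ and the right side is $O(4^{-n})$. This is a contradiction for large $n$.
\end{proof}

\end{document}
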